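\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Le}{\mathcal{L}_\varepsilon}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of Strong Nonlocal-to-Local Convergence\\
for the Cahn-Hilliard Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abels and Hurm showed that the operator in the nonlocal Cahn-Hilliard equation
converges strongly in $L^2$ to the negative Neumann Laplacian. We derive their
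theorem, and its rate, from one exact formula, which follows from Taylor's formula
and the divergence theorem on balls. The proof involves no localization and no
flattening of the boundary. It works on bounded Lipschitz domains, in $L^p$ for
$1\le p<\infty$, and for radial kernels without any smoothness. The convergence of
solutions of the Cahn-Hilliard equation is recovered as an application.
\end{abstract}

\noindent{\small\textbf{AMS-Classification:} 35B40, 35K55, 45K05, 46E35}

\section{Introduction}\label{intro}

Phase separation in a binary mixture is commonly described by the Cahn-Hilliard
equation \cite{CH},
\begin{equation}\label{CH}
\partial_t c=m\Delta\mu,\qquad \mu=-\Delta c+f'(c)\qquad
\text{in }\Omega_T:=(0,T)\times\Omega,
\end{equation}
with $\partial_\nn c=\partial_\nn\mu=0$ on $\partial\Omega$ and $c|_{t=0}=c_0$. The
unknowns are the concentration $c$ and the chemical potential $\mu$. The mobility
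$m>0$ is constant, and $f$ is typically a quartic or logarithmic double-well
potential. Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded Lipschitz domain
with outer normal $\nn$.

The nonlocal model, which goes back to Giacomin and Lebowitz \cite{GL}, is
\begin{equation}\label{NLCH}
\partial_t c_\eps=m\Delta\mu_\eps,\qquad \mu_\eps=\Le c_\eps+f'(c_\eps)\qquad
\text{in }\Omega_T,
\end{equation}
with $\partial_\nn\mu_\eps=0$ on $\partial\Omega$ and $c_\eps|_{t=0}=c_{0,\eps}$, where
\[
\Le c(x):=\int_\Omega J_\eps(x-y)\big(c(x)-c(y)\big)\dd y,\qquad
J_\eps(h):=\frac{\rho_\eps(h)}{|h|^2}.
\]
We assume that $\rho_\eps\ge0$ is radial, that $J_\eps\in L^1(\R^n)$, and that
\begin{equation}\label{moll}
\int_{\R^n}\rho_\eps\dd h=2n,\qquad
\lim_{\eps\searrow0}\int_{|h|>\delta}\rho_\eps\dd h=0\quad\text{for all }\delta>0.
\end{equation}
In polar coordinates, \eqref{moll} becomes the normalization and the concentration
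condition of \cite{AH}, where $J_\eps\in W^{1,1}(\R^n)$ is required in addition.
These conditions are unaffected by a reparametrization of $\eps$, so a rate in
$\eps$ needs a length scale. For rates, and only there, we assume that for some $M>0$
\begin{equation}\label{moment}
\int_{\R^n}\rho_\eps(h)|h|\dd h\le M\eps\qquad\text{for all }\eps>0.
\end{equation}
The rates in \cite{AH} also rest on \eqref{moment}, see the proof of Lemma~3.1 there.
It holds for the kernels $\rho_\eps=\eps^{-n}\rho(\cdot/\eps)$ with compactly
supported $\rho$ that are used in that paper.

Our aim is a short proof of the main result of Abels and Hurm
\cite[Theorem~4.1, Corollary~4.2]{AH}. It states that, for $n=2,3$ and
$\partial\Omega\in C^2$, one has $\Le c\to-\Delta c$ in $L^2(\Omega)$ for every
$c\in H^2(\Omega)$ with $\partial_\nn c=0$, and that the error is
$\mathcal O(\sqrt\eps)$ if $c\in H^3(\Omega)$ and $\partial\Omega\in C^3$.

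The convergence of the associated energies is due to Bourgain, Brezis and Mironescu
\cite{BBM}, whose compactness theorem was extended by Ponce \cite{Ponce}. On this
basis, solutions of \eqref{NLCH} were shown to converge, without a rate, in
\cite{MRST,DRST} for periodic and in \cite{DST} for Neumann boundary conditions. The
proof of strong convergence in \cite{AH} has four stages: the whole space by Fourier
transform, the half-space by reflection, the bent half-space by a perturbation
argument, and $\Omega$ by a partition of unity. Abels, Hurm and Knopf \cite{AHK}
extended the result to $L^p$ and to certain singular and anisotropic kernels, again
passing through curved half-spaces.

We work directly on $\Omega$. We expand $c(x)-c(y)$ around $y$ and note that, by the
Neumann condition, the zero extension of $\nabla c$ has its divergence in
$L^p(\R^n)$. The divergence theorem on balls then turns the first-order term into an
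average of $\Delta c$. This step has precedents. In the point integral method of Li,
Shi and Sun \cite{LSS}, the same term is treated by Green's formula and a primitive of
the kernel. In particular, Shi and Sun \cite[Section~5]{SS} begin their estimate of
the truncation error in this way, for $H^3$-functions on smooth manifolds and
$C^2$-kernels, and continue with local parametrizations and a boundary layer analysis.
Also, Lemma~\ref{flux} below is a form of the known representation of nonlocal
gradients as averages of classical ones, cf.\ \cite{BMS}. What we add is the
observation that, if the Taylor remainder is kept in exact form, no analysis near the
boundary is left to do. The error $\Le c+\Delta c$ is bounded by an average of
increments of $D^2c$ and of its zero extension, so the theorem follows from the
continuity of translations in $L^p$.

Section~\ref{prelim} lists the textbook facts that we use and proves
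Lemma~\ref{flux}. Section~\ref{operator} contains the formula for $\Le c$ and the
error bound. The main theorem and the rate are deduced in Section~\ref{main}.
Section~\ref{equation} gives the application to \eqref{CH} and \eqref{NLCH}.

\section{Preliminaries}\label{prelim}

Let $1\le p<\infty$, let $\|\cdot\|_p$ be the norm of $L^p(\R^n)$, and let $\chi$ be
the indicator function of $\Omega$. Matrices carry the operator norm, so that
$|\tr A|\le n|A|$. Constants $K$ do not depend on $\eps$. We use three standard facts.

\begin{itemize}
\item[(E)] \emph{Extension} \cite[Chapter~VI, Theorem~5]{Stein}. There is a linear
extension operator which is bounded from $W^{k,p}(\Omega)$ to $W^{k,p}(\R^n)$ for
every $k\in\mathbb N_0$.

\item[(G)] \emph{Gauss's theorem} \cite[Section~4.3]{EG}. The trace is bounded from
$W^{1,1}(\Omega)$ to $L^1(\partial\Omega)$, and every $u\in W^{1,1}(\Omega)$ satisfies
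\[
\nabla(\chi u)=\chi\nabla u-u\,\nn\,\mathcal H^{n-1}|_{\partial\Omega}
\qquad\text{in }\mathcal D'(\R^n).
\]

\item[(T)] \emph{Translations.} For $g\in L^p(\R^n)$, the nondecreasing function
\[
\omega(g,r):=\sup_{|z|\le r}\|g(\cdot+z)-g\|_p
\]
is bounded by $2\|g\|_p$ and tends to $0$ as $r\searrow0$. If $g\in W^{1,p}(\R^n)$,
then $\omega(g,r)\le r\|\nabla g\|_p$. For $p=1$ this remains true if $\nabla g$ is a
finite measure, with its total variation in place of $\|\nabla g\|_1$.
\end{itemize}

The kernels $J_\eps$, $\rho_\eps$ and $|h|J_\eps\le J_\eps+\rho_\eps$ are integrable.
By Minkowski's integral inequality, integrals of translates of an $L^p$-function
against them converge absolutely almost everywhere and depend continuously in $L^p$
on that function.

\begin{lemma}\label{flux}
Let $V\in L^p(\R^n)^n$ with $\Div V\in L^p(\R^n)$. Then, for almost all $x\in\R^n$,
\[
\int_{\R^n}J_\eps(h)\,h\cdot V(x+h)\dd h
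=\int_{\R^n}\rho_\eps(h)\int_0^1s^{n-1}\Div V(x+sh)\dd s\dd h.
\]
\end{lemma}

\begin{proof}
By mollification, we may assume that $V$ is smooth and that $V$ and $\Div V$ are
bounded. The divergence theorem on $B_r(x)$ reads
\[
r^{n-1}\int_{\Sph}\sigma\cdot V(x+r\sigma)\dd\sigma
=r^{n}\int_{\Sph}\int_0^1s^{n-1}\Div V(x+sr\sigma)\dd s\dd\sigma.
\]
Multiply by $\rho_\eps(r\sigma)/r$, which does not depend on $\sigma$, and integrate
over $r>0$.
\end{proof}

\section{Comparison of the Nonlocal and the Local Operator}\label{operator}

In this section, $c\in W^{2,p}(\Omega)$ satisfies $\partial_\nn c=0$ on
$\partial\Omega$ in the sense of traces. We extend $c$ to $\R^n$ by (E) and write
$H:=D^2c\in L^p(\R^n)^{n\times n}$ and $\hat h:=h/|h|$.

\begin{lemma}\label{formula}
For almost all $x\in\Omega$,
\begin{equation}\label{rep}
\Le c(x)=\int_{\R^n}\rho_\eps(h)\int_0^1
\Big[s\,\chi(x+h)\,\hat h\cdot H(x+sh)\hat h-s^{n-1}\tr(\chi H)(x+sh)\Big]\dd s\dd h.
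\end{equation}
\end{lemma}

\begin{proof}
Taylor's formula around $x+h$ gives
\[
c(x)-c(x+h)=\int_0^1s\,h\cdot H(x+sh)h\dd s-h\cdot\nabla c(x+h).
\]
This holds for smooth functions and hence, by density in $W^{2,p}(\R^n)$, for $c$ and
almost all $(x,h)$. Multiply by $J_\eps(h)\chi(x+h)$ and integrate over $h$. The
left-hand side becomes $\Le c(x)$, and the first term on the right becomes the first
term of \eqref{rep}. The last term becomes
\[
-\int_{\R^n}J_\eps(h)\,h\cdot V(x+h)\dd h,\qquad V:=\chi\nabla c.
\]
By (G) and the Neumann condition, $\Div V=\chi\Delta c=\tr(\chi H)$ in
$\mathcal D'(\R^n)$. So Lemma~\ref{flux} turns this into the second term of
\eqref{rep}.
\end{proof}

\begin{lemma}\label{bound}
For all $\eps>0$,
\[
\|\Le c+\Delta c\|_{L^p(\Omega)}\le
\int_{\R^n}\rho_\eps(h)\Big[\tfrac12\,\omega(H,|h|)+\tfrac32\,\omega(\chi H,|h|)\Big]\dd h.
\]
\end{lemma}

\begin{proof}
Since $\rho_\eps$ is radial with mass $2n$, we have
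$\int\rho_\eps\,\hat h\otimes\hat h\dd h=2\,\mathrm{Id}$. Therefore
\[
\int_{\R^n}\rho_\eps(h)\int_0^1\Big[s\,\hat h\cdot H(x)\hat h-s^{n-1}\tr H(x)\Big]\dd s\dd h
=\Delta c(x)-2\Delta c(x)=-\Delta c(x).
\]
Subtracting this from \eqref{rep}, we find for almost all $x\in\Omega$
\[
\Le c(x)+\Delta c(x)=\int_{\R^n}\rho_\eps(h)\int_0^1
\Big[s\,\hat h\cdot A_{s,h}(x)\hat h-s^{n-1}\tr B_{s,h}(x)\Big]\dd s\dd h,
\]
where $B_{s,h}(x)=(\chi H)(x+sh)-(\chi H)(x)$ and
\[
A_{s,h}(x)=\chi(x+h)H(x+sh)-H(x)=
\begin{cases}
H(x+sh)-H(x)&\text{if }x+h\in\Omega,\\
(\chi H)(x+h)-(\chi H)(x)&\text{if }x+h\notin\Omega.
\end{cases}
\]
Thus $\|A_{s,h}\|_{L^p(\Omega)}\le\omega(H,|h|)+\omega(\chi H,|h|)$ and
$\|\tr B_{s,h}\|_{L^p(\Omega)}\le n\,\omega(\chi H,|h|)$. The claim follows from
Minkowski's integral inequality.
\end{proof}

\section{Main Result}\label{main}

The case $p=2$ of the next two statements contains
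\cite[Theorem~4.1, Corollary~4.2]{AH}.

\begin{theorem}\label{mainthm}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain and $1\le p<\infty$. If
$c\in W^{2,p}(\Omega)$ and $\partial_\nn c=0$ on $\partial\Omega$, then
\[
\|\Le c+\Delta c\|_{L^p(\Omega)}\to0\qquad\text{as }\eps\searrow0.
\]
Moreover, $\|\Le c+\Delta c\|_{L^p(\Omega)}\le K\|c\|_{W^{2,p}(\Omega)}$ for all
$\eps>0$, with $K=K(\Omega,p)$.
\end{theorem}

\begin{proof}
The bracket in Lemma~\ref{bound} is at most $4\|H\|_p$, which gives the uniform
bound. Splitting the integral at $|h|=\delta$, we also get
\[
\|\Le c+\Delta c\|_{L^p(\Omega)}\le n\,\omega(H,\delta)+3n\,\omega(\chi H,\delta)
+4\|H\|_p\int_{|h|>\delta}\rho_\eps\dd h.
\]
Let first $\eps\searrow0$, using \eqref{moll}, and then $\delta\searrow0$, using (T).
\end{proof}

\begin{corollary}\label{rate}
If, in addition, $c\in W^{3,p}(\Omega)$ and \eqref{moment} holds, then
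\[
\|\Le c+\Delta c\|_{L^p(\Omega)}\le K\eps^{1/p}\|c\|_{W^{3,p}(\Omega)}
\]
with $K=K(\Omega,p,M)$. In particular, the rate is $\sqrt\eps$ for $p=2$.
\end{corollary}

\begin{proof}
We claim that, for all $g\in W^{1,p}(\R^n)$ and $r>0$,
\begin{equation}\label{modulus}
\omega(g,r)+\omega(\chi g,r)\le Kr^{1/p}\|g\|_{W^{1,p}(\R^n)}.
\end{equation}
For the first term this follows from (T), since $\min(r,1)\le r^{1/p}$. For the second,
put $G:=\chi|g|^p$. Distinguishing whether both, one or none of the points $x$, $x+z$
lie in $\Omega$, we see that
\[
|(\chi g)(x+z)-(\chi g)(x)|^p\le|g(x+z)-g(x)|^p+|G(x+z)-G(x)|.
\]
By the chain rule and H\"older's inequality, $|g|^p\in W^{1,1}(\R^n)$ with norm at most
$K\|g\|_{W^{1,p}}^p$. By (G), $\nabla G$ is then a measure of total variation at most
$K\|g\|_{W^{1,p}}^p$. Hence $\|G(\cdot+z)-G\|_1\le K|z|\,\|g\|_{W^{1,p}}^p$ by (T), and
\eqref{modulus} follows.

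Now apply \eqref{modulus} to the entries of $H$ and insert the result in
Lemma~\ref{bound}. It remains to note that, by H\"older's inequality,
$\int\rho_\eps|h|^{1/p}\dd h\le(2n)^{1-1/p}(M\eps)^{1/p}$.
\end{proof}

\begin{remark}
The assumption $J_\eps\in L^1(\R^n)$ can be dropped. Lemma~\ref{formula} does not use
the normalization in \eqref{moll}, so it applies to $\rho_\eps1_{\{|h|>\delta\}}$. As
$\delta\searrow0$, the right-hand side of \eqref{rep} converges in $L^p(\Omega)$,
because $\rho_\eps\in L^1(\R^n)$. Thus $\Le c$ exists as a principal value in
$L^p(\Omega)$ and satisfies \eqref{rep}. The proofs of Lemma~\ref{bound},
Theorem~\ref{mainthm} and Corollary~\ref{rate} are unchanged.
\end{remark}

\section{Convergence of Solutions of the Cahn-Hilliard Equation}\label{equation}

For completeness, we deduce \cite[Theorem~5.1]{AH}. The energy argument is the one
given there. We add a correction for the case that $c_{0,\eps}$ and $c_0$ have
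different mean values.

Let $n\in\{2,3\}$. Let $I=(-1,1)$ or $I=\R$, and let $f\in C^2(I)$ with
$f''\ge-\alpha$ for some $\alpha\ge0$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the
inner product and norm of $L^2(\Omega)$, $\overline u$ for the mean value of $u$, and
$H^{-1}:=H^1(\Omega)'$. A \emph{weak solution} of \eqref{NLCH} is a pair
\[
c_\eps\in L^2(\Omega_T)\cap H^1(0,T;H^{-1}),\qquad \mu_\eps\in L^2(0,T;H^1(\Omega))
\]
such that $c_\eps(0)=c_{0,\eps}$, $c_\eps\in I$ and $\mu_\eps=\Le c_\eps+f'(c_\eps)$
almost everywhere, and
$\langle\partial_tc_\eps,\varphi\rangle=-m(\nabla\mu_\eps,\nabla\varphi)$ for all
$\varphi\in H^1(\Omega)$ and almost all $t$. Weak solutions of \eqref{CH} are defined
in the same way, with the further requirements
$c\in L^\infty(0,T;H^1(\Omega))\cap L^2(0,T;H^2(\Omega))$ and $\partial_\nn c=0$. Both
equations conserve the mean value.

The operator $\Le$ is symmetric on $L^2(\Omega)$, with quadratic form
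\[
Q_\eps(u):=(\Le u,u)=\frac12\int_\Omega\int_\Omega J_\eps(x-y)|u(x)-u(y)|^2\dd y\dd x.
\]
By (E) and (T), $Q_\eps(u)\le K\|u\|_{H^1(\Omega)}^2$. We use the compactness theorem
of Ponce \cite[Theorem~1.2]{Ponce}: for a bounded Lipschitz domain in dimension
$n\ge2$ and radial $\rho_\eps\ge0$ satisfying \eqref{moll}, if $\eps_k\to0$ and
$\|u_k\|^2+Q_{\eps_k}(u_k)$ is bounded, then $(u_k)$ is relatively compact in
$L^2(\Omega)$. It has the following known consequence, cf.\ \cite{DRST}.

\begin{lemma}\label{ehrling}
For every $\delta>0$ there are $K_\delta,\eps_\delta>0$ such that
$\|u\|^2\le\delta Q_\eps(u)+K_\delta\|u\|_{H^{-1}}^2$ for all $u\in L^2(\Omega)$ and
$\eps<\eps_\delta$.
\end{lemma}

\begin{proof}
Otherwise there are $\eps_k\to0$ and $u_k$ with $\|u_k\|=1$,
$Q_{\eps_k}(u_k)\le1/\delta$ and $u_k\to0$ in $H^{-1}$. A subsequence converges in
$L^2(\Omega)$. Its limit has norm one and is zero, a contradiction.
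\end{proof}

\begin{theorem}
Let $c$ and $c_\eps$ be weak solutions of \eqref{CH} and \eqref{NLCH}, and let
$c_{0,\eps}\to c_0$ in $L^2(\Omega)$. Then $c_\eps\to c$ in
$L^\infty(0,T;H^{-1})\cap L^2(\Omega_T)$. The rate is $\mathcal O(\sqrt\eps)$ if
$\|c_{0,\eps}-c_0\|=\mathcal O(\sqrt\eps)$, $c\in L^2(0,T;H^3(\Omega))$ and
\eqref{moment} holds.
\end{theorem}

\begin{proof}
Put $r_\eps:=\Le c+\Delta c$. By Theorem~\ref{mainthm} and dominated convergence,
$r_\eps\to0$ in $L^2(\Omega_T)$. Under the additional assumptions,
$\|r_\eps\|_{L^2(\Omega_T)}=\mathcal O(\sqrt\eps)$ by Corollary~\ref{rate}. So it
suffices to show that, for small $\eps$ and with $K$ allowed to depend on $c$,
\begin{equation}\label{stability}
\|c_\eps-c\|_{L^\infty(0,T;H^{-1})}+\|c_\eps-c\|_{L^2(\Omega_T)}
\le K\big(\|c_{0,\eps}-c_0\|+\|r_\eps\|_{L^2(\Omega_T)}\big).
\end{equation}

\emph{Step 1: Correction of the mean value.} Let
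$a:=\overline{c_{0,\eps}}-\overline{c_0}$. (If $a=0$, this step is not needed.) Since
$\overline{c_0}\in I$, we can fix $0\le g\in C_c^\infty(I)$ with $g(\overline{c_0})>0$.
The regularity of $c$ implies that $c\in C([0,T];L^2(\Omega))$ and that
$c(t)\in H^1(\Omega)$ for every $t$. As $\Omega$ is connected, the essential range of
$c(t)$ is an interval, and so it contains $\overline{c(t)}=\overline{c_0}$. Hence
$\gamma(t):=\overline{g(c(t))}$ is continuous and positive on $[0,T]$. The function
$\theta:=g(c)/\gamma$ satisfies
\[
\overline{\theta(t)}=1,\qquad
\theta\in L^\infty(\Omega_T)\cap L^\infty(0,T;H^1(\Omega))\cap W^{1,1}(0,T;H^{-1}).
\]
To check the last property, note that $H^1(\Omega)\hookrightarrow L^4(\Omega)$ gives
$\|g'(c)\varphi\|_{H^1}\le K(1+\|c\|_{H^2})\|\varphi\|_{H^1}$. Mollifying $c$ in time,
we obtain
$\langle\partial_tg(c),\varphi\rangle=\langle\partial_tc,g'(c)\varphi\rangle$ for
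$\varphi\in H^1(\Omega)$. Thus $g(c)\in W^{1,1}(0,T;H^{-1})$ and
$\gamma\in W^{1,1}(0,T)$, as required.

Since $\theta$ is bounded and vanishes unless $c$ lies in the compact set
$\operatorname{supp}g\subset I$, we have for small $\eps$
\begin{equation}\label{shift}
c+a\theta\in I,\qquad|f'(c+a\theta)-f'(c)|\le K|a|\qquad\text{a.e.\ in }\Omega_T.
\end{equation}

\emph{Step 2: Energy estimate.} The function $u:=c_\eps-c-a\theta$ has mean value zero.
Let $N$ be the inverse of the negative Neumann Laplacian on such functions. On them,
$\|u\|_*:=\|\nabla Nu\|$ is equivalent to the norm of $H^{-1}$. Put $w:=\mu_\eps-\mu$.
Testing the difference of the two equations with $Nu$ gives
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|u\|_*^2+m(w,u)=-a\langle\partial_t\theta,Nu\rangle
\le K\|\partial_t\theta\|_{H^{-1}}\big(a^2+\|u\|_*^2\big),
\]
where
\[
w=\Le u+a\Le\theta+r_\eps+\big[f'(c_\eps)-f'(c+a\theta)\big]+\big[f'(c+a\theta)-f'(c)\big].
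\]
We use $|a(\Le\theta,u)|\le\frac12Q_\eps(u)+\frac12a^2Q_\eps(\theta)$, the bound
$f''\ge-\alpha$ and \eqref{shift}, and then Lemma~\ref{ehrling} with
$\delta=1/(2\alpha+4)$. This yields
\begin{align*}
(w,u)&\ge\tfrac12Q_\eps(u)-(\alpha+1)\|u\|^2-K\big(a^2+\|r_\eps\|^2\big)\\
&\ge\|u\|^2-K\big(\|u\|_*^2+a^2+\|r_\eps\|^2\big).
\end{align*}
Consequently,
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|u\|_*^2+m\|u\|^2
\le K\big(1+\|\partial_t\theta\|_{H^{-1}}\big)\big(a^2+\|u\|_*^2\big)+K\|r_\eps\|^2.
\]
Since $|a|+\|u(0)\|_*\le K\|c_{0,\eps}-c_0\|$ and $c_\eps-c=u+a\theta$, Gronwall's
inequality gives \eqref{stability}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH}
H.~Abels, C.~Hurm. \textit{Strong nonlocal-to-local convergence of the Cahn-Hilliard
equation and its operator.} J. Differential Equations 402 (2024), 593--624.
Statement numbers refer to the preprint arXiv:2307.02264.

\bibitem{AHK}
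H.~Abels, C.~Hurm, P.~Knopf. \textit{Nonlocal-to-local $L^p$-convergence of convolution
operators with singular, anisotropic kernels.} arXiv:2602.18183 (2026).

\bibitem{BMS}
J.C.~Bellido, C.~Mora-Corral, H.~Sch\"onberger. \textit{Nonlocal gradients: Fundamental
theorem of calculus, Poincar\'e inequalities and embeddings.} arXiv:2402.16487 (2024).

\bibitem{BBM}
J.~Bourgain, H.~Brezis, P.~Mironescu. \textit{Another look at Sobolev spaces.} In:
Optimal Control and Partial Differential Equations, IOS, Amsterdam, 2001, 439--455.

\bibitem{CH}
J.W.~Cahn, J.E.~Hilliard. \textit{Free energy of a nonuniform system. I. Interfacial
free energy.} J. Chem. Phys. 28 (1958), 258--267.

\bibitem{DRST}
E.~Davoli, H.~Ranetbauer, L.~Scarpa, L.~Trussardi. \textit{Degenerate nonlocal
Cahn-Hilliard equations: Well-posedness, regularity and local asymptotics.}
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 37 (2020), 627--651.

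\bibitem{DST}
E.~Davoli, L.~Scarpa, L.~Trussardi. \textit{Local asymptotics for nonlocal convective
Cahn-Hilliard equations with $W^{1,1}$ kernel and singular potential.}
J. Differential Equations 289 (2021), 35--58.

\bibitem{EG}
L.C.~Evans, R.F.~Gariepy. \textit{Measure Theory and Fine Properties of Functions.}
CRC Press, Boca Raton, 1992.

\bibitem{GL}
G.~Giacomin, J.L.~Lebowitz. \textit{Phase segregation dynamics in particle systems with
long range interactions. I. Macroscopic limits.} J. Stat. Phys. 87 (1997), 37--61.

\bibitem{LSS}
Z.~Li, Z.~Shi, J.~Sun. \textit{Point integral method for solving Poisson-type equations
on manifolds from point clouds with convergence guarantees.}
Commun. Comput. Phys. 22 (2017), 228--258.

\bibitem{MRST}
S.~Melchionna, H.~Ranetbauer, L.~Scarpa, L.~Trussardi. \textit{From nonlocal to local
Cahn-Hilliard equation.} Adv. Math. Sci. Appl. 28 (2019), 197--211.

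\bibitem{Ponce}
A.C.~Ponce. \textit{An estimate in the spirit of Poincar\'e's inequality.}
J. Eur. Math. Soc. 6 (2004), 1--15.

\bibitem{SS}
Z.~Shi, J.~Sun. \textit{Convergence of the point integral method for Poisson equation on
point cloud.} arXiv:1403.2141.

\bibitem{Stein}
E.M.~Stein. \textit{Singular Integrals and Differentiability Properties of Functions.}
Princeton University Press, 1970.

\end{thebibliography}
\end{document}
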